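\documentclass[oneside,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\rad}{rad}

\title[Derangements in almost all degrees]{Cliques of derangement graphs, Kronecker classes and elusive groups in almost all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the conjecture on cliques of derangement graphs and the conjecture of Neumann and Praeger on Kronecker classes both hold, with an explicit quasi-polynomial bound, outside a single set of degrees whose reciprocals have a finite sum. We also prove that, for almost all $n$, every transitive group of degree $n$ has a derangement of large prime order. Hence the degrees of elusive groups have density zero, and the polycirculant conjecture holds for almost all degrees.
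\end{abstract}

\maketitle

\section{Introduction}

\subsection{Derangement graphs}
Let $G$ be a finite transitive permutation group of degree $n$ on a set $\Omega$. A \emph{derangement} is an element of $G$ moving every point, and by a theorem of Jordan there is one whenever $n\ge2$. The \emph{derangement graph} $\Gamma_G$ has the elements of $G$ as vertices, with $g$ and $h$ joined when $gh^{-1}$ is a derangement. Its clique number $\omega(\Gamma_G)$ is the largest number of rows of a Latin rectangle whose rows lie in $G$. Its cocliques are the intersecting subsets of $G$, and they have size at most $|G|/\omega(\Gamma_G)$. Lower bounds on the clique number therefore give theorems of Erd\H{o}s--Ko--Rado type. The following conjecture comes from a question of Meagher, Razafimahatratra and Spiga~\cite[Question~6.1]{MRS}.

\begin{conjecture}\label{conj:clique}
The degree of a transitive group whose derangement graph has no clique of size $c$ is bounded above by a function of $c$.
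\end{conjecture}

This has been proved for $c\le4$ in~\cite{MRS,CGS} and for innately transitive groups in~\cite{FPS}. Anzanello and Spiga~\cite{AS} bound the degree in terms of $c$ and the maximum length of a normal imprimitivity series; their bound is not explicit. Apart from small $c$, these theorems restrict the structure of the group. A typical integer $n$ has about $\log\log n$ prime factors, and so it is the degree of transitive groups with long imprimitivity series, to which these theorems do not apply.

\subsection{Normal coverings and Kronecker classes}
The \emph{Kronecker set} of an extension $K/k$ of number fields consists of the primes of $k$ having a prime divisor of residue degree one in $K$. Following Jehne~\cite{Jehne}, two extensions of $k$ are \emph{Kronecker equivalent} if their Kronecker sets agree up to finitely many primes. Suppose that the two extensions correspond to subgroups $U$ and $U'$ of a finite Galois group $G$ over $k$. By the Chebotarev density theorem, they are equivalent precisely when
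\begin{equation}\label{eq:kronecker}
\bigcup_{g\in G}U^g=\bigcup_{g\in G}(U')^g.
\end{equation}
We refer to~\cite{Klingen,Harper} for background. Equivalent extensions can have different degrees, and the main question on Kronecker classes is how different these can be.

\begin{conjecture}[Neumann--Praeger, see~\cite{Praeger}]\label{conj:NP}
If $U$ and $U'$ are subgroups of a finite group $G$ satisfying~\eqref{eq:kronecker}, then $|G:U|$ is bounded above by a function of $|G:U'|$.
\end{conjecture}

Praeger~\cite{Praeger} obtained a bound that also depends on the length of a chief series; see also~\cite{FHS}. By the main theorem of~\cite{AS}, Conjectures~\ref{conj:clique} and~\ref{conj:NP} are equivalent.

\subsection{Elusive groups}
A derangement of prime order $r$ generates a semiregular subgroup, which is a clique of size $r$. Fein, Kantor and Schacher~\cite{FKS} proved that a transitive group of degree at least $2$ has a derangement of prime power order. It need not have one of prime order, and in that case it is called \emph{elusive}. The polycirculant conjecture of Maru\v{s}i\v{c}, Jordan and Klin asserts that no $2$-closed group, and in particular no automorphism group of a vertex-transitive graph, is elusive.

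The systematic study of elusive groups, and the question whether their degrees have density zero, go back to~\cite{CGJ}; see also~\cite[Chapter~1]{BG}. The quasiprimitive ones were classified by Giudici~\cite{Giudici}. Among the results depending only on the degree, semiregular automorphisms are known to exist in vertex-transitive graphs of order $mp$ with $p$ prime and $m\le p$~\cite{Marusic}, and of square-free order~\cite{DMMN}.

\subsection{Our main results}
We prove all three conjectures for almost all degrees, with no hypothesis on the group and with strong bounds. As usual, \emph{almost all} means outside a set of natural density zero. All implied constants are absolute. We write $P(n)$ for the largest prime divisor of $n$, with $P(1)=1$, and we set
\[
\kappa(n)=\min\{\omega(\Gamma_G)\mid G\text{ is transitive of degree }n\}.
\]
Conjecture~\ref{conj:clique} states that $\kappa(n)\to\infty$.

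\begin{theorem}\label{thrm:clique}
There is an absolute constant $C$ such that, for $x\ge16$ and $y\ge1$, the number of integers $n\le x$ with $\kappa(n)<P(n)/y$ is
\[
O\bigl(x(\log x)^Cy^{-1/10}\bigr).
\]
In particular, there is an absolute constant $C'$ such that $\kappa(n)\ge P(n)/(\log n)^{C'}$ for almost all $n$.
\end{theorem}

For any function $\varepsilon(n)\to0$, almost all $n$ satisfy $P(n)>n^{\varepsilon(n)}$. Thus, in a typical degree, every derangement graph has cliques of polynomial size, and every intersecting set is smaller than the group by a power of $n$. A different choice of $y$ makes the exceptional set very thin.

\begin{corollary}\label{cor:conjectures}
There is a set $\mathcal E$ of positive integers with
\[
|\mathcal E\cap[1,x]|=O\bigl(xe^{-\sqrt{\log x}/11}\bigr),
\]
and hence with $\sum_{n\in\mathcal E}1/n<\infty$, for which the following hold.
\begin{enumerate}
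\item If $G$ is transitive of degree $n\notin\mathcal E$ and $\Gamma_G$ has no clique of size $c$, then $n<c^{\log c}$.
\item If $U,U'\le G$ satisfy~\eqref{eq:kronecker}, $|G:U'|=m$ and $|G:U|\notin\mathcal E$, then $|G:U|\le m^{\log m}$.
\item If $K/k$ and $L/k$ are Kronecker equivalent, $[K:k]=m$ and $[L:k]\notin\mathcal E$, then $[L:k]\le m^{\log m}$.
\end{enumerate}
\end{corollary}

Our second theorem produces cliques of the most special kind.

\begin{theorem}\label{thrm:prime}
Let $x\ge16$ and $(\log x)^4\le y\le x$. For all but $O(x\log y/\log x)$ integers $n\le x$, every transitive group of degree $n$ contains a derangement of prime order greater than $y$.
\end{theorem}

\begin{corollary}\label{cor:elusive}
The number of integers $n\le x$ that are degrees of elusive groups is $O(x\log\log x/\log x)$. Moreover, if $\varepsilon(n)\to0$, then for almost all $n$ every transitive group of degree $n$ has a derangement of prime order greater than $n^{\varepsilon(n)}$. In particular, every vertex-transitive graph on such a number of vertices has a semiregular automorphism of order greater than $n^{\varepsilon(n)}$.
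\end{corollary}

The condition $\varepsilon(n)\to0$ is best possible. Indeed, the order of a derangement of prime order divides $n$, and for each fixed $\varepsilon>0$ the integers with $P(n)\le n^\varepsilon$ have positive density.

We stress that none of the three conjectures is settled here for all degrees. Our method needs a large prime dividing $n$ exactly once, and it gives nothing for degrees such as $2^a3^b$.

The proof of Theorem~\ref{thrm:clique} has two steps. First we find a soluble subgroup with few orbits. Then, for $r=P(n)$, we pass to a Hall subgroup of order coprime to $r-1$, and show that almost all of its elements are derangements. No bound on the length of an imprimitivity series is needed in either step. The proof of Theorem~\ref{thrm:prime} combines a descent through minimal normal subgroups, as in~\cite{Praeger,AS}, with the fact that almost every integer has a prime divisor larger than the product of all its smaller prime factors. This gap plays the role of the hypothesis $m\le p$ in~\cite{Marusic}. The classification of finite simple groups is used only in Lemma~\ref{lem:sparse}. That lemma is a variant, for arbitrary subgroups of simple groups, of the theorem of Cameron, Neumann and Teague~\cite{CNT} on the degrees of primitive groups.

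\section{Auxiliary results}\label{sec:aux}

We start with the number theory. Let $\Psi(x,y)$ be the number of integers $n\le x$ with $P(n)\le y$. The following estimates are standard; see~\cite[Chapters~I.4, I.5 and~III.5]{Tenenbaum}. The last one follows from the Brun--Titchmarsh inequality by partial summation.

\begin{lemma}\label{lem:estimates}
\begin{enumerate}
\item\label{est:1} $\Psi(x,y)\ll x\exp(-\log x/(2\log y))$ for $x\ge y\ge2$.
\item\label{est:2} $\Psi(x,(\log x)^3)=x^{2/3+o(1)}$ as $x\to\infty$.
\item\label{est:3} The number of divisors of $m$ is $m^{o(1)}$ as $m\to\infty$.
\item\label{est:4} For $x\ge16$ and $e\ge1$, the sum of $1/q$ over the primes $q\le x$ with $q\equiv1\pmod e$ is $O(\log\log x/\varphi(e))$.
\end{enumerate}
\end{lemma}

Write $n=p_1p_2\cdots p_k$ with primes $p_1\le\cdots\le p_k$. We say that $n$ is \emph{$y$-dense} if $p_j\le y\,p_1\cdots p_{j-1}$ for every $j$. By~\cite{Tenenbaum86}, this means that the ratio of any two consecutive divisors of $n$ is at most $y$.

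\begin{theorem}[Saias~\cite{Saias}]\label{thrm:saias}
For $x\ge y\ge2$, the number of $y$-dense integers $n\le x$ is $O(x\log y/\log x)$.
\end{theorem}

Next we record two well-known facts on groups. An argument like the first is applied to abelian normal subgroups in~\cite{AS}.

\begin{lemma}\label{lem:greedy}
Let $L$ be a subgroup of a permutation group $G$, and let $F$ be the set of elements of $L$ having a fixed point. Then $\omega(\Gamma_G)\ge|L|/|F|$.
\end{lemma}

\begin{proof}
Let $Q$ be maximal among the cliques contained in $L$. For every $g\in L$ there is $h\in Q$ with $gh^{-1}\in F$. Hence $L=FQ$.
\end{proof}

\begin{lemma}\label{lem:supplement}
Let $X$ be a normal subgroup of a finite group $G$, and let $R\le X$ be soluble with $G={\bf N}_G(R)X$. Then $G$ has a subgroup $H$ such that $HX=G$, $R\le H$ and $H\cap X$ is soluble.
\end{lemma}

\begin{proof}
Choose $H$ minimal subject to $R\le H\le{\bf N}_G(R)$ and $HX=G$. The normal subgroup $(H\cap X)/R$ has no proper supplement in $H/R$. So it lies in the Frattini subgroup of $H/R$, and it is nilpotent.
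\end{proof}

Let $T$ be a finite non-abelian simple group and let $M$ be a proper subgroup of $T$. We call the pair $(T,M)$ \emph{standard} in the following two cases.
\begin{itemize}
\item[(A)] $T=\Alt(d)$ with $d\ge7$, and $M$ is the stabilizer of a point in the natural action.
\item[(L)] $T=\PSL_2(q)$ with $q\ge7$ prime, and $q$ divides $|M|$.
\end{itemize}
In case~(L), by Dickson's list of subgroups~\cite[Section~II.8]{Huppert}, $M$ fixes a point of the projective line, and $|T:M|=(q+1)e$ for a divisor $e$ of $(q-1)/2$. We define the \emph{defect} of the pair by
\[
\delta(T,M)=
\begin{cases}
1&\text{in case (A)},\\
2e&\text{in case (L)},\\
|T:M|&\text{if $(T,M)$ is not standard}.
\end{cases}
\]
It always divides $|T:M|$.

\begin{lemma}\label{lem:class}
Every finite non-abelian simple group $T$ has an $\Aut(T)$-invariant conjugacy class $\mathcal R(T)$ of soluble subgroups with the following property. For $R\in\mathcal R(T)$ and $M<T$, the index $|R:R\cap M|$ is divisible by $|T:M|/\delta(T,M)$.
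\end{lemma}

\begin{proof}
There is nothing to check for non-standard pairs. So we take $\mathcal R(T)=\{1\}$ unless $T$ is as in~(A) or~(L).

Let $T=\Alt(d)$ with $d\ge7$. Let $W\le\Sym(d)$ be an iterated wreath product of the groups $\AGL_1(p)$, where $p$ runs through the prime factors of $d$ with multiplicity. Then $W$ is soluble and transitive. It contains an odd permutation with a fixed point: on one smallest block, of size $p$, take a transposition if $p=2$ and a $(p-1)$-cycle otherwise, and fix all other points. Hence $R=W\cap T$ is transitive and is normalized by an odd permutation. Since $\Aut(T)=\Sym(d)$, the class of $R$ is as required.

Let $T=\PSL_2(q)$ with $q\ge7$ prime. The cyclic subgroups of order $(q+1)/2$ form a single conjugacy class, and they are semiregular on the projective line. For such a subgroup $R$ and a standard pair $(T,M)$, we get $|R:R\cap M|=(q+1)/2=|T:M|/\delta(T,M)$.
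\end{proof}

Let $\mathcal S$ be the set of the indices $|T:M|$ of all non-standard pairs $(T,M)$. Note that $\mathcal S$ contains the order of every non-abelian simple group. The proof of the last result of this section is postponed to Section~\ref{sec:sparse}.

\begin{lemma}\label{lem:sparse}
For $z\ge1$, we have $|\mathcal S\cap[1,z]|=O(z^{3/4})$.
\end{lemma}

\section{Proof of Theorem~\ref{thrm:clique} and Corollary~\ref{cor:conjectures}}

We first prove a lower bound on $\kappa(n)$ that is valid for every $n$. It involves two arithmetic functions. Let $E(n)$ be the maximum of
\[
\delta(T_1,M_1)\cdots\delta(T_k,M_k)
\]
over all lists of pairs, possibly empty and possibly with repetitions, such that $|T_1:M_1|\cdots|T_k:M_k|$ divides $n$. For a prime $r$, let $a(n,r)$ be the largest divisor of $n$ all of whose prime factors divide $r-1$.

\begin{proposition}\label{prop:soluble}
Let $G$ be transitive of degree $n$. There are a divisor $E$ of $n$ with $E\le E(n)$ and a soluble subgroup $H$ of $G$ such that the length of every orbit of $H$ is divisible by $n/E$.
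\end{proposition}

\begin{proof}
Fix a chief series $1=X_0<X_1<\cdots<X_k=G$. We call a subgroup of $X_i/X_{i-1}$ \emph{distinguished} in the following cases.
\begin{itemize}
\item The factor is abelian, and the subgroup is the whole factor.
\item The factor is a product $T_1\times\cdots\times T_s$ of non-abelian simple groups, and the subgroup is $R_1\times\cdots\times R_s$ with $R_j\in\mathcal R(T_j)$.
\end{itemize}
By Lemma~\ref{lem:class}, the distinguished subgroups of $X_i/X_{i-1}$ are soluble, they form one conjugacy class of $X_i/X_{i-1}$, and they are permuted by $G$.

We claim that $G$ has a soluble subgroup $H$ such that $(H\cap X_i)X_{i-1}/X_{i-1}$ contains a distinguished subgroup for every $i$. This is a statement on abstract groups, and we argue by induction on $k$. Let $H_1/X_1$ be such a subgroup of $G/X_1$, and let $R$ be a distinguished subgroup of $X_1$. The Frattini argument gives $H_1={\bf N}_{H_1}(R)X_1$. By Lemma~\ref{lem:supplement}, there is $H\ge R$ with $HX_1=H_1$ and $H\cap X_1$ soluble. Then $H$ is soluble, and $(H\cap X_i)X_1=H_1\cap X_i$ for $i\ge1$. This proves the claim.

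Let $\Sigma_i$ be the set of orbits of $X_{i-1}$ on the domain $\Omega$ of $G$. The orbits of $X_i/X_{i-1}$ on $\Sigma_i$ have a common length $d_i$, and $n=d_1\cdots d_k$. We now define a divisor $E_i$ of $d_i$ such that
\begin{equation}\label{eq:layer}
\text{every orbit on $\Sigma_i$ of a distinguished subgroup has length divisible by $d_i/E_i$.}
\end{equation}
If $X_i/X_{i-1}$ is abelian, we take $E_i=1$.

Suppose that $X_i/X_{i-1}=T_1\times\cdots\times T_s$ is non-abelian. For a subgroup $A$ of this product, let $A[j]$ be the projection of $A\cap(T_1\times\cdots\times T_j)$ to $T_j$. Then $|A|=\prod_j|A[j]|$. Let $B$ be the stabilizer of a fixed element of $\Sigma_i$, so that $d_i=\prod_j|T_j:B[j]|$. We set
\[
E_i=\prod_{j\,:\,B[j]\ne T_j}\delta(T_j,B[j]).
\]
Let $R=R_1\times\cdots\times R_s$ be distinguished. Since $(R\cap B)[j]\le R_j\cap B[j]$, the index $|R:R\cap B|$ is divisible by $\prod_j|R_j:R_j\cap B[j]|$. By Lemma~\ref{lem:class}, it is divisible by $d_i/E_i$. As $G$ is transitive on $\Sigma_i$ and permutes the distinguished subgroups, \eqref{eq:layer} follows.

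Put $E=E_1\cdots E_k$. The product of the indices of all the pairs that we have used divides $d_1\cdots d_k=n$. Hence $E$ divides $n$ and $E\le E(n)$.

Finally, let $\beta\in\Omega$ and let $\Delta\in\Sigma_i$ contain $\beta$. Then
\[
|\beta^{H\cap X_i}|=|\Delta^{H\cap X_i}|\cdot|\beta^{(H\cap X_i)_{\{\Delta\}}}|.
\]
The orbit $\Delta^{H\cap X_i}$ is a union of orbits of a distinguished subgroup, so the first factor is divisible by $d_i/E_i$. The group $H\cap X_{i-1}$ is a normal subgroup of $(H\cap X_i)_{\{\Delta\}}$, so the second factor is divisible by $|\beta^{H\cap X_{i-1}}|$. By induction on $i$, the length $|\beta^H|$ is divisible by $\prod_id_i/E_i=n/E$.
\end{proof}

\begin{proposition}\label{prop:bound}
If the prime $r$ divides $n$ and $r^2$ does not, then
\[
\kappa(n)\ge\frac{r}{E(n)\,a(n,r)}.
\]
\end{proposition}

\begin{proof}
Put $b=E(n)a(n,r)$. We may suppose that $b<r$. Let $G$ be transitive of degree $n$, and take $E$ and $H$ from Proposition~\ref{prop:soluble}. Let $\pi$ be the set of primes not dividing $r-1$, and let $L$ be a Hall $\pi$-subgroup of $H$.

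Let $m$ be the $\pi$-part of $n/E$. Then $m\ge n/b$. Since $r\in\pi$ and $E<r$, the prime $r$ divides $m$ exactly once. For each point $\beta$, the order of $L_\beta$ divides the $\pi$-part of $|H_\beta|$. Hence $|\beta^L|$ is divisible by the $\pi$-part of $|\beta^H|$, and so by $m$. It follows that $L$ has at most $b$ orbits, and that each has length $mu$ for some $u\le b<r$. In particular, $r$ divides the length of each orbit exactly once.

Fix an orbit $\Lambda$ of $L$. Along a chief series of the soluble group $L$, the length of the orbits on $\Lambda$ is multiplied at each step by a prime power. So there is a chief factor $X/Y$ of $L$ such that each $X$-orbit on $\Lambda$ is a union of exactly $r$ orbits of $Y$. The group $X$ induces a cyclic group of order $r$ on these $r$ orbits. Thus the stabilizer in $L$ of the $X$-orbit induces on them a subgroup of $\AGL_1(r)$. As $|L|$ is coprime to $r-1$, this subgroup is regular.

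Consequently, the number of $Y$-orbits in $\Lambda$ fixed by any given element of $L$ is a multiple of $r$. By the orbit-counting lemma, the average of this number over $L$ is $1$. Therefore at most $|L|/r$ elements of $L$ fix a $Y$-orbit in $\Lambda$, and so at most $|L|/r$ elements fix a point of $\Lambda$.

Summing over the orbits, at most $b|L|/r$ elements of $L$ have a fixed point. Lemma~\ref{lem:greedy} gives $\omega(\Gamma_G)\ge r/b$.
\end{proof}

It remains to show that the two functions in the denominator are usually small.

\begin{lemma}\label{lem:tails}
There is an absolute constant $C\ge1$ such that, for $x\ge16$ and $z\ge1$,
\begin{enumerate}
\item the number of $n\le x$ with $E(n)>z$ is $O(x(\log x)^Cz^{-1/5})$;
\item the number of $n\le x$ having a prime divisor $r$ with $a(n,r)>z$ is $O(x(\log x)z^{-1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\mathcal P$ be the set of the pairs of integers $(D,\delta)=(|T:M|,\delta(T,M))$ with $D\le x$ and $\delta>1$. If $n\le x$ and $E(n)>z$, then there is a multiset of elements of $\mathcal P$ with $\prod D$ dividing $n$ and $\prod\delta>z$. The number of such $n$ is therefore at most
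\[
\sum_{\text{multisets}}\frac{x}{\prod D}\Bigl(\frac{\prod\delta}{z}\Bigr)^{1/5}
=xz^{-1/5}\prod_{(D,\delta)\in\mathcal P}\Bigl(1-\frac{\delta^{1/5}}{D}\Bigr)^{-1}.
\]
Here $\delta^{1/5}/D\le5^{-4/5}<1/2$, so the last product is at most $\exp(2\sum_{\mathcal P}\delta^{1/5}/D)$. The non-standard pairs contribute at most $\sum_{D\in\mathcal S}D^{-4/5}$ to this sum, and this series converges by Lemma~\ref{lem:sparse}. By Lemma~\ref{lem:estimates}\eqref{est:4}, the pairs of type~(L) contribute at most
\[
\sum_{e\ge1}\frac{(2e)^{1/5}}{e}\sum_{\substack{q\le x\text{ prime}\\ q\equiv1\ (\mathrm{mod}\ e)}}\frac1q
\ll\log\log x\sum_{e\ge1}\frac{1}{e^{4/5}\varphi(e)}\ll\log\log x.
\]
Hence the product is at most a fixed power of $\log x$.

(2) Let $\rad(a)$ denote the product of the distinct prime divisors of $a$. If $r$ divides $n$ and $a=a(n,r)$, then $ra$ divides $n$ and $r\equiv1\pmod{\rad(a)}$. So the number in question is at most
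\[
\sum_{a>z}\frac xa\sum_{1\le u\le x}\frac1{u\rad(a)}
\ll x(\log x)z^{-1/2}\sum_{a\ge1}\frac1{a^{1/2}\rad(a)}.
\]
The last series equals $\prod_p\bigl(1+1/(p(\sqrt p-1))\bigr)$, which converges.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thrm:clique}$]
Let $n\le x$ and $r=P(n)$. If $r\le y$, then $\kappa(n)\ge1\ge r/y$. Suppose that $r>y$. By Proposition~\ref{prop:bound}, we have $\kappa(n)\ge r/y$ unless $r^2$ divides $n$, or $E(n)>\sqrt y$, or $a(n,r)>\sqrt y$. The first possibility occurs for $O(x/y)$ integers. By Lemma~\ref{lem:tails}, the other two occur for $O(x(\log x)^Cy^{-1/10})$ integers.

For the last assertion, take $y=(\log x)^{10C+10}$ and $C'=10C+11$. There are then $O(x/\log x)$ exceptions, and $y\le(\log n)^{C'}$ whenever $x$ is large and $\sqrt x<n\le x$.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor:conjectures}$]
Let $\mathcal E=\{n\mid\kappa(n)<e^{\sqrt{\log n}}\}$. Let $x$ be large and put $y=e^{\sqrt{\log x}}$. If $n\le x$ lies in $\mathcal E$, then $P(n)\le y^2$ or $\kappa(n)<P(n)/y$. Lemma~\ref{lem:estimates}\eqref{est:1} and Theorem~\ref{thrm:clique} give
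\[
|\mathcal E\cap[1,x]|\ll xe^{-\sqr{\log x}/4}+x(\log x)^Ce^{-\sqrt{\log x}/10}\ll xe^{-\sqrt{\log x}/11}.
\]
In~(1) we have $e^{\sqrt{\log n}}\le\kappa(n)<c$, so $n<c^{\log c}$.

For~(2) we use the pigeonhole argument of~\cite[Section~3]{AS}. Suppose that $gh^{-1}$ fixes no right coset of $U$. By~\eqref{eq:kronecker}, we have $gh^{-1}\notin U'$, so $g$ and $h$ lie in different right cosets of $U'$. Hence $\kappa(|G:U|)\le m$, and the bound follows as in~(1). Part~(3) is the translation of~(2) by Galois theory.
\end{proof}

\section{Proof of Theorem~\ref{thrm:prime} and Corollary~\ref{cor:elusive}}

Again we start with a criterion that applies to a single degree.

\begin{proposition}\label{prop:prime}
Let $p$ be an odd prime dividing $n$, and let $n_0$ be the largest divisor of $n$ all of whose prime factors are smaller than $p$. Suppose that
\begin{enumerate}
\item\label{c:gap} $n_0<p$;
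\item\label{c:square} $n/n_0$ is square-free;
\item\label{c:cong} there are no primes $r$ and $r'$ dividing $n/n_0$ with $r\mid r'-1$;
\item\label{c:sparse} no divisor $d$ of $n$ with $d\ge p$ lies in $\mathcal S$.
\end{enumerate}
Then every transitive group of degree $n$ has a derangement of prime order at least $p$.
\end{proposition}

\begin{proof}
Let $G$ be transitive on $\Omega$, with $|\Omega|=n$. We construct a series of systems of imprimitivity
\[
\Omega=\Sigma_\ell<\Sigma_{\ell-1}<\cdots<\Sigma_0=\{\Omega\},
\]
starting from $\Omega$. Given $\Sigma_i$ with $|\Sigma_i|>1$, let $G_i$ be the permutation group induced by $G$ on $\Sigma_i$, and choose a minimal normal subgroup $N_i$ of $G_i$. The system $\Sigma_{i-1}$ is formed by the orbits of $N_i$. Let $d_i$ be the length of these orbits on $\Sigma_i$, and let $K_i$ be the kernel of the action of $G_i$ on $\Sigma_{i-1}$. Thus $n=d_1\cdots d_\ell$, and the kernel of $G\to G_i$ has order $\prod_{j>i}|K_j|$.

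We call $i$ \emph{large} if $d_i\ge p$. Large indices exist because $p$ divides $n$. By~\eqref{c:gap}, every divisor of $n$ that is at least $p$ has a prime factor at least $p$. If $N_i$ is abelian, then $d_i$ is a prime power. If in addition $i$ is large, then $d_i$ is a prime by~\eqref{c:square}.

We claim that there are an index $i$ and a prime $r\ge p$ dividing $d_i$ such that
\begin{itemize}
\item $N_i$ contains an element of order $r$ that is a derangement on $\Sigma_i$, and
\item $N_j$ is abelian for every large $j>i$.
\end{itemize}

\smallskip
\noindent\textsc{Case 1: }$N_j$ is abelian for every large $j$.
\smallskip

Let $i$ be the smallest large index and let $r=d_i$. Then $N_i$ is an elementary abelian $r$-group. The number of its orbits on $\Sigma_i$ is $d_1\cdots d_{i-1}$. This divides $n_0$, so it is smaller than $r$. The elements of $N_i$ fixing a point in a given orbit form a subgroup of index $r$. Fewer than $r$ such subgroups cannot cover $N_i$, so $N_i$ contains a derangement.

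\smallskip
\noindent\textsc{Case 2: }$N_j$ is non-abelian for some large $j$.
\smallskip

Let $i$ be the greatest such index, and write $N_i=T^s$ with $T$ simple. Since $d_i$ divides $|N_i|$, the order of $T$ has a prime factor at least $p$. Hence every proper subgroup of $T$ has index at least $p$.

Let $B$ be the stabilizer in $N_i$ of any element of $\Sigma_i$. Suppose that $B$ projects onto every simple direct factor. By Scott's lemma, $B$ is isomorphic to a power of $T$. As $d_i>1$, it follows that $|T|$ divides $d_i$. This contradicts~\eqref{c:sparse}, because $|T|\in\mathcal S$. So some projection $M$ of $B$ is a proper subgroup of $T$. The index $|T:M|$ divides $d_i$ and is at least $p$. By~\eqref{c:sparse}, the pair $(T,M)$ is standard.

Thus $T=\Alt(d)$, or $T=\PSL_2(q)$ and we put $d=q+1$. In both cases $M$ fixes a point in the natural action of $T$ of degree $d$. So $d$ divides $d_i$ and $d\ge p$, and hence $d$ has a prime factor $r\ge p$. As $r$ is odd, $T$ has an element $t$ of order $r$ with no fixed points in the natural action. It is a product of $d/r$ cycles in the first case, and an element of a cyclic subgroup of order $(q+1)/2$ in the second. Then $t$ lies in no subgroup $M$ for which $(T,M)$ is standard. Since $B$ was arbitrary, the element $(t,\ldots,t)$ of $N_i$ is a derangement on $\Sigma_i$. The claim is proved.

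\smallskip
We now show that $r$ does not divide $|K_j|$ for $j>i$. If $j$ is not large, then $K_j$ embeds in a direct power of $\Sym(d_j)$, and $d_j<r$. If $j$ is large, then $d_j$ is a prime $r'\ge p$, and $N_j$ induces a regular cyclic group on each of its orbits. So $K_j$ embeds in a direct power of $\AGL_1(r')$. We have $r\ne r'$ by~\eqref{c:square} and $r\nmid r'-1$ by~\eqref{c:cong}.

Therefore the kernel of $G\to G_i$ has order coprime to $r$, and the element given by the claim lifts to an element of order $r$ in $G$. This element fixes no block of $\Sigma_i$, and so it fixes no point of $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thrm:prime}$]
We discard four sets of integers $n\le x$.
\begin{itemize}
\item The $y$-dense integers. There are $O(x\log y/\log x)$ of these, by Theorem~\ref{thrm:saias}.
\item The integers divisible by the square of a prime greater than $y$. There are $O(x/y)$ of these.
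\item The integers divisible by $rr'$, where $r>y$ and $r'\equiv1\pmod r$ are primes. Their number is at most $\sum_{r>y}\sum_{1\le u\le x}x/(ur^2)=O(x\log x/y)$.
\item The integers divisible by an element of $\mathcal S$ greater than $y$. By Lemma~\ref{lem:sparse} and partial summation, there are $O(xy^{-1/4})$ of these.
\end{itemize}
Since $y\ge(\log x)^4$, we have discarded $O(x\log y/\log x)$ integers in total.

Let $n=p_1\cdots p_k$, with $p_1\le\cdots\le p_k$, be one of the remaining integers. There is $j$ with $p_j>y\,p_1\cdots p_{j-1}$. Put $p=p_j$. Then $p>y>2$ and $n_0=p_1\cdots p_{j-1}<p$. All the hypotheses of Proposition~\ref{prop:prime} hold, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor:elusive}$]
The first assertion is the case $y=(\log x)^4$ of Theorem~\ref{thrm:prime}. For the second, fix $0<\eta<1$ and take $y=x^\eta$. We have $n^{\varepsilon(n)}\le y$ for all $n\le x$, apart from a number of exceptions that is independent of $x$. So the integers for which the assertion fails have upper density $O(\eta)$. As $\eta$ is arbitrary, they have density zero.
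\end{proof}

\section{Proof of Lemma~\ref{lem:sparse}}\label{sec:sparse}

We may suppose that $z$ is large. We count the values $|T:M|\le z$ taken by non-standard pairs, using the classification of finite simple groups. Any finite set of groups $T$ contributes $O(1)$ values, and this deals with the sporadic groups.

\smallskip
\noindent\textsc{Alternating groups.}
\smallskip

Let $T=\Alt(d)$. If $d\le(\log z)^3$, then every prime factor of $|T:M|$ is at most $(\log z)^3$. By Lemma~\ref{lem:estimates}\eqref{est:2}, all these groups together contribute at most $z^{2/3+o(1)}$ values.

Suppose that $d>(\log z)^3$. We use~\cite[Theorem~5.2A]{DM}. For $d\ge10$ and $1\le k\le d/2$, it states that a subgroup of $\Alt(d)$ of index less than $\binom dk$ either lies between the pointwise and the setwise stabilizer of a set of size less than $k$, or has index $\frac12\binom d{d/2}$ with $d$ even.

Take $k=\lfloor2\log z/\log d\rfloor+1$. Then $k\le\sqrt d$, and
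\[
\binom dk\ge(d/k)^k\ge d^{k/2}>z.
\]
Also $\frac12\binom d{\lfloor d/2\rfloor}>z$. Hence $T_{(\Delta)}\le M\le T_{\{\Delta\}}$ for a set $\Delta$ with $|\Delta|<k$. As $M$ is proper and the pair is not standard, $|\Delta|\ge2$. Therefore $\binom d2\le z$, and there are $O(z^{1/2})$ choices for $d$.

For each of them, $|T:M|$ divides $d(d-1)\cdots(d-k+2)$, which is at most $d^{k-1}\le z^2$. By Lemma~\ref{lem:estimates}\eqref{est:3}, these groups contribute at most $z^{1/2+o(1)}$ values.

\smallskip
\noindent\textsc{Groups of Lie type.}
\smallskip

Let $T$ have untwisted Lie rank $\rho$ and field parameter $q$. There are boundedly many groups for each pair $(\rho,q)$, and the order formulae give $|T|\le q^{4\rho^2}$. The minimal degrees of these groups are listed in~\cite[Table~4]{GMPS}. They show that, apart from finitely many $T$, every proper subgroup has index at least $q^\rho$. So we may suppose that
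\[
q^\rho\le z\qquad\text{and}\qquad|T|\le z^{4\rho}.
\]

Suppose first that $\rho<20$. By Lemma~\ref{lem:estimates}\eqref{est:3}, each $T$ contributes $z^{o(1)}$ values. There are $O(z^{1/2})$ groups with $2\le\rho<20$, and $O(z^{1/2})$ groups with $\rho=1$ and $q$ not prime. Let $T=\PSL_2(q)$ with $q\ge7$ prime. If $(T,M)$ is not standard, then $q\nmid|M|$, and Dickson's list gives $|M|\le\max\{q+1,60\}$. Thus $|T:M|\gg q^2$, and again there are $O(z^{1/2})$ choices for $q$. So the groups with $\rho<20$ contribute at most $z^{1/2+o(1)}$ values.

Suppose now that $\rho\ge20$. Then $q\le z^{1/20}$ and $\rho\le\log_2z$, so there are $O(z^{1/20}\log z)$ groups. For each of them $\log|T|\ll(\log z)^2$, and hence $|T|$ has $w\ll(\log z)^2$ distinct prime divisors. Replace the $j$th of these by the $j$th prime, for $1\le j\le w$. This is injective on the divisors of $|T|$ and does not increase them. The $w$th prime is at most $(\log z)^3$. Therefore $|T|$ has at most $\Psi(z,(\log z)^3)=z^{2/3+o(1)}$ divisors not exceeding $z$, and the groups with $\rho\ge20$ contribute at most $z^{2/3+1/20+o(1)}$ values.

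Since $2/3+1/20<3/4$, the lemma is proved.\qed

\end{document}
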